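\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\ttt}{\mathtt{t}}
\newcommand{\sss}{\mathtt{s}}
\newcommand{\GGG}{\mathtt{G}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
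\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Skew Specht modules via seminormal forms]{Graded skew Specht modules via seminormal forms for Khovanov--Lauda--Rouquier algebras of affine type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Muth (2014) proved that graded skew Specht modules over Khovanov--Lauda--Rouquier algebras of type A have standard bases, and that they appear in the factors of a filtration of a restricted Specht module. We give a short proof of both statements, over any commutative ring, directly from the defining relations. The basis theorem for ordinary Specht modules is not assumed, and comes out as a special case. We also include a short derivation of the application to real cuspidal modules.
\end{abstract}

\maketitle

\section{Introduction}
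\noindent Let $\OO$ be a commutative ring with identity. In characteristic zero, Young's seminormal form makes the restriction of a Specht module to a Young subgroup transparent. The seminormal basis is indexed by standard tableaux, and cutting each tableau in two exhibits the restriction as a direct sum of modules $S^\mu\boxtimes S^{\lambda/\mu}$. In positive characteristic the direct sum is replaced by a filtration, as was shown by James and Peel \cite{JP}.

The graded version of this story takes place over the Khovanov--Lauda--Rouquier (KLR) algebras $R_\alpha$ \cite{KL,Rou}. Brundan, Kleshchev and Wang \cite{BKW} graded the Specht modules, and Kleshchev, Mathas and Ram \cite{KMR} presented them by a generator and homogeneous Garnir relations. Muth \cite{Muth} used the same presentation to define an $R_\alpha$-module $S^{\blam/\bmu}$ for each skew diagram. His main results \cite[Theorems 5.12 and 5.13]{Muth} are that $S^{\blam/\bmu}$ has a homogeneous $\OO$-basis indexed by standard tableaux, and that $\Res_{\alpha,\beta}S^{\blam}$ has an explicit graded filtration with factors $S^{\bmu}\boxtimes S^{\blam/\bmu}$. His proof rests on the basis theorem for $S^{\blam}$ in \cite{KMR}, and hence on the Brundan--Kleshchev isomorphism \cite{BK}. It also uses the braid relations for brick operators from \cite{KMR}, straightening results from \cite{BKW,FS}, and a long diagrammatic comparison of the Garnir relations for $\blam$ with those for $\bmu$ and $\blam/\bmu$.

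In this paper we prove both theorems by the argument from characteristic zero. We deform $R_\alpha$ over $\ZZ[h]$ and write down a seminormal representation $V$ for each skew diagram. The key observation (Lemma \ref{brickform}) is that the brick operators, from which the Garnir elements are built, act on $V$ by Young's seminormal form for a symmetric group. A Garnir element is a symmetrizer for this group, and there are no invariants, so the Garnir relations hold in $V$ exactly as written. Thus $S^{\blam/\bmu}$ is the specialization at $h=0$ of a lattice in $V$. The basis theorem follows (Theorem \ref{basis}), and the filtration is obtained by intersecting the lattice with the evident summands of $V$ (Theorem \ref{filtration}). The argument covers all levels, all quantum characteristics $e$ and all rings $\OO$, and it also allows the module being restricted to be skew. It quotes only three standard facts about permutations, listed in \S\ref{bruhat}. Even the basis theorem for $R_\alpha$ is not needed.

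Several of the ideas have earlier sources. Seminormal forms for deformed KLR algebras are due to Hu and Mathas \cite{HM} and to Evseev and Mathas \cite{EM}, and $V$ is the skew version of their representations. Mathas \cite{Mat} used the seminormal form to identify the factors in the one-node branching rule. That the brick operators satisfy Coxeter relations was discovered in \cite{KMR}. The steps we have not found in the literature are Lemma \ref{brickform} and Proposition \ref{garnir}, which connect seminormal forms directly to the Garnir presentation.

Muth's application \cite[Corollary 8.6]{Muth} is that the real cuspidal modules for a balanced convex preorder are shifts of skew hook Specht modules. This was extended to all convex preorders by Abbasian, Difulvio, Muth, Pasternak, Sholtes and Sinclair \cite{ADMPSS}. For completeness we derive it from Theorem \ref{basis}, using their skew hooks and giving the shift explicitly.

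Sections \ref{prelim} and \ref{klr} fix notation for tableaux and for KLR algebras. In Section \ref{specht} we recall the definition of $S^{\blam/\bmu}$ and find a spanning set. Section \ref{semi} contains the seminormal form and the proofs of the two main theorems, and Section \ref{cusp} treats cuspidal modules.

\section{Preliminaries}\label{prelim}

\subsection{Lie theoretic notation}
Fix $e\in\{0,2,3,\dots\}$, put $I=\ZZ/e\ZZ$, and let $a_{i,j}=2\delta_{i,j}-\delta_{j,i+1}-\delta_{j,i-1}$ for $i,j\in I$. Let $Q_+=\bigoplus_{i\in I}\ZZ_{\ge0}\alpha_i$, and write $\hgt(\alpha)$ for the sum of the coefficients of $\alpha\in Q_+$. The set of words $\bi=i_1\cdots i_d$ with $\alpha_{i_1}+\dots+\alpha_{i_d}=\alpha$ is denoted $\langle I\rangle_\alpha$. The symmetric group $\Sym_d$, with simple transpositions $s_r$, acts on it by place permutations. Fix also a level $l$ and a multicharge $(k_1,\dots,k_l)\in I^l$.

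\subsection{Skew diagrams and tableaux}
An $l$-multipartition is identified with its set of nodes $A=(a,b,m)$, where $a$ is the row, $b$ the column and $m$ the component. The \emph{residue} of $A$ is $\res A=k_m+b-a\in I$, and the \emph{content} of a set of nodes is the sum of the corresponding $\alpha_{\res A}$. We write $A<B$ for the lexicographic order on $(m,a,b)$. We say that $B$ is \emph{below} $A$ if it lies in a later row of the same component, or in a later component. For multipartitions of equal size, $\bnu\trianglerighteq\bnu'$ means that, for every row, $\bnu$ has at least as many nodes as $\bnu'$ in or above that row.

Let $\bmu\subseteq\blam$ be multipartitions, and let $\bxi=\blam/\bmu$ be the skew diagram $\blam\setminus\bmu$, with $d$ nodes. A \emph{tableau} is a bijection $\ttt:\{1,\dots,d\}\to\bxi$, and $r$ is the \emph{entry} of the node $\ttt(r)$. It is \emph{row-strict} if the entries increase along rows, and \emph{standard} if they also increase down columns. The set of standard tableaux is $\St(\bxi)$. Put $\bi(\ttt)=\res\ttt(1)\cdots\res\ttt(d)$. For standard $\ttt$, let $\sh_r(\ttt)$ be the multipartition $\bmu\cup\{\ttt(1),\dots,\ttt(r)\}$.

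The group $\Sym_d$ acts on tableaux by permuting entries. Let $\ttt^{\bxi}$ be the order-preserving tableau, put $\bi^{\bxi}=\bi(\ttt^{\bxi})$, and define $w^\ttt\in\Sym_d$ by $w^\ttt\ttt^{\bxi}=\ttt$.

\subsection{Bruhat order}\label{bruhat}
Let $\Inv(\ttt)$ be the set of \emph{inversions} of $\ttt$, that is, of pairs of nodes $A<B$ such that $A$ has the larger entry. Its size is the length $\ell(w^\ttt)$, which we call the length of $\ttt$. When a reduced word for $w^\ttt$ is applied to $\ttt^{\bxi}$, each letter adds one inversion. We use the following facts; see \cite[Theorem 3.3.1, Proposition 3.1.3, Theorem 2.1.5]{BB}.
\begin{enumerate}
\item[(P1)] Any two reduced words for a permutation are related by braid moves. A non-reduced word is related by braid moves to one containing some $s_rs_r$.
\item[(P2)] If $\Inv(\sss)\subseteq\Inv(\ttt)$, then $w^\ttt=uw^\sss$ with $\ell(w^\ttt)=\ell(u)+\ell(w^\sss)$.
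\item[(P3)] If $w^\sss\le w^\ttt$ in the Bruhat order, then for all $a,n$ the first $n$ nodes hold at least as many entries $\le a$ in $\sss$ as in $\ttt$. In particular, $\sh_a(\sss)\trianglerighteq\sh_a(\ttt)$ when $\sss$ and $\ttt$ are standard.
\end{enumerate}

\subsection{Degrees}
For a removable node $A$ of a multipartition $\bnu$, let $d_A(\bnu)$ be the number of addable nodes minus the number of removable nodes, counting those of residue $\res A$ below $A$. As in \cite{BKW,Muth}, the \emph{degree} of $\ttt\in\St(\bxi)$ is
\begin{equation}\label{degree}
\deg\ttt=\sum_{r=1}^d d_{\ttt(r)}(\sh_r(\ttt)).
\end{equation}
The next lemma comes from \cite[\S3]{BKW}. We include a proof.

\begin{lem}\label{degstep}
Suppose that $\ttt$ and $s_r\ttt$ are standard and that $A=\ttt(r)<B=\ttt(r+1)$. Then $\deg s_r\ttt=\deg\ttt-a_{\res A,\res B}$.
\end{lem}
\begin{proof}
Both $A$ and $B$ are addable for $\bnu=\sh_{r-1}(\ttt)$, so $B$ is below $A$ and is not adjacent to it. Adding a node affects the addability or removability only of that node and its neighbours. No neighbour of $A$ is below $B$, so $B$ contributes equally to the two degrees. Now add $B$ to $\bnu\cup\{A\}$. Then $B$ changes from addable to removable, and on each of the two adjacent diagonals either one addable node appears or one removable node disappears. All these nodes are below $A$, because the only removable node in the row of $A$ is $A$ itself. So the contribution of $A$ changes by $-a_{\res A,\res B}$.
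\end{proof}

\section{KLR algebras}\label{klr}

\subsection{Definition}
Let $h$ be an indeterminate. Put $Q_{i,i}=0$ and, for $i\ne j$,
\[
Q_{i,j}(u,v)=(u-v+h)^{\delta_{j,i+1}}\,(v-u+h)^{\delta_{j,i-1}},
\]
so that $Q_{i,j}(u,v)=Q_{j,i}(v,u)$. For $\alpha\in Q_+$ of height $d$, let $R^h_\alpha$ be the $\ZZ[h]$-algebra generated by orthogonal idempotents $1_{\bi}$ $(\bi\in\langle I\rangle_\alpha)$ with sum $1$, and elements $y_1,\dots,y_d,\psi_1,\dots,\psi_{d-1}$. The $y_r$ commute with each other and with the $1_{\bi}$, and the remaining relations are
\begin{gather}
\psi_r1_{\bi}=1_{s_r\bi}\psi_r,\qquad \psi_r\psi_t=\psi_t\psi_r\quad(|r-t|>1),\label{R1}\\
(y_t\psi_r-\psi_ry_{s_r(t)})1_{\bi}=\delta_{i_r,i_{r+1}}(\delta_{t,r+1}-\delta_{t,r})1_{\bi},\label{R2}\\
\psi_r^21_{\bi}=Q_{i_r,i_{r+1}}(y_r,y_{r+1})1_{\bi},\label{R3}
\end{gather}
\begin{multline}\label{R4}
(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)1_{\bi}\\
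=\delta_{i_r,i_{r+2}}\frac{Q_{i_r,i_{r+1}}(y_{r+2},y_{r+1})-Q_{i_r,i_{r+1}}(y_r,y_{r+1})}{y_{r+2}-y_r}1_{\bi}.
\end{multline}
We always regard $\OO$ as a $\ZZ[h]$-algebra with $h$ acting as zero. Then $R_\alpha=\OO\otimes_{\ZZ[h]}R^h_\alpha$ is the KLR algebra of \cite{KMR,Muth}. It is graded by $\deg1_{\bi}=0$, $\deg y_r=2$ and $\deg\psi_r1_{\bi}=-a_{i_r,i_{r+1}}$. We write $M\langle c\rangle$ for a graded module $M$ with its grading shifted up by $c$.

For each $w\in\Sym_d$ choose a reduced word $s_{r_1}\cdots s_{r_n}$ and put $\psi_w=\psi_{r_1}\cdots\psi_{r_n}$. Write $\psi^\ttt=\psi_{w^\ttt}$. Our results hold for every choice of these words.

\subsection{Restriction}
Let $1_{\alpha,\beta}\in R_{\alpha+\beta}$ be the sum of the $1_{\bi\bj}$ with $\bi\in\langle I\rangle_\alpha$ and $\bj\in\langle I\rangle_\beta$. For an $R_{\alpha+\beta}$-module $M$, the restriction $\Res_{\alpha,\beta}M=1_{\alpha,\beta}M$ is a module over $R_{\alpha,\beta}=R_\alpha\otimes R_\beta$. The action is through the idempotents, the $y_r$, and the $\psi_r$ with $r\ne\hgt(\alpha)$. The same applies over $\ZZ[h]$.

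\section{Skew Specht modules}\label{specht}
\noindent Fix a skew diagram $\bxi=\blam/\bmu$ of content $\alpha$. The definitions in this section are those of \cite[\S5]{KMR} and \cite[\S4]{Muth}.

\subsection{Garnir tableaux and bricks}
A node $A=(a,b,m)\in\bxi$ is a \emph{Garnir node} if $(a+1,b,m)\in\bxi$. Its \emph{belt} has an upper row, consisting of the nodes $(a,c,m)\in\bxi$ with $c\ge b$, and a lower row, consisting of the nodes $(a+1,c,m)\in\bxi$ with $c\le b$. The entries of $\ttt^{\bxi}$ in the belt form an interval $J$. The \emph{Garnir tableau} $\GGG^A$ agrees with $\ttt^{\bxi}$ outside the belt, and has the elements of $J$ in increasing order first along the lower row and then along the upper row. It is row-strict but not standard. Its inversions are the pairs consisting of an upper and a lower node of the belt. Put $\bi^A=\bi(\GGG^A)$.

A \emph{brick} is a set of $e$ consecutive nodes in one row of the belt, the first of which has residue $\res A$. There are no bricks if $e=0$. Suppose there are $k$ bricks, of which $f$ are in the upper row. In $\GGG^A$ their entries form consecutive intervals $J_1<\dots<J_k$. Let $w_r\in\Sym_d$ interchange $J_r$ and $J_{r+1}$, preserving the order within each. The $w_r$ generate a copy of $\Sym_k$. Let $\Omega^A$ be the orbit of $\GGG^A$ under this group.

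A tableau in $\Omega^A$ has residue sequence $\bi^A$, and amounts to an ordering of the bricks. Its length is a constant plus $e^2$ times the number of inversions of that ordering. So $\Omega^A$ has a unique shortest element $\ttt^A$, in which $J_1,\dots,J_f$ lie in order in the upper row and $J_{f+1},\dots,J_k$ lie in order in the lower row.

\begin{lem}\label{bricklem}
Let $\sss$ be a row-strict tableau which agrees with $\ttt^{\bxi}$ outside the belt and has $\bi(\sss)=\bi^A$. Then $\sss\in\Omega^A$.
\end{lem}
\begin{proof}
Let $i=\res A$. Insert the elements of $J$ in increasing order. Each goes into the first vacant node of one of the two rows, and the required residue increases by one at each step. The upper row cannot be entered until residue $i$ is required, so the lower nodes lying in no brick are filled first. From then on, whenever $i$ is required, each row is either full or offers a node of residue $i$. Once a row has been chosen, the other cannot be used until $i$ is required again. Hence each brick is filled without interruption, and the upper nodes lying in no brick can be started only when everything else is full.
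\end{proof}

\subsection{The skew Specht module}
The \emph{brick operators} are
\[
\tau_r=(\psi_{w_r}+1)1_{\bi^A}\qquad(1\le r<k).
\]
They have degree zero, since $\sum_{i,j\in I}a_{i,j}=0$ when $e>0$. Let $\mathscr D^A$ be the set of shortest left coset representatives for $\Sym_f\times\Sym_{k-f}$ in $\Sym_k$. For $u\in\mathscr D^A$ with reduced word $w_{r_1}\cdots w_{r_n}$, put $\tau_u=\tau_{r_1}\cdots\tau_{r_n}$. The \emph{Garnir element} is
\[
g^A=\sum_{u\in\mathscr D^A}\tau_u\psi^{\ttt^A}.
\]
We use this formula in both $R_\alpha$ and $R_\alpha^h$. The longest $u\in\mathscr D^A$ has length $f(k-f)$ and takes $\ttt^A$ to $\GGG^A$, whose length exceeds that of $\ttt^A$ by $e^2f(k-f)$. Expanding the $\tau_r$ therefore gives
\begin{equation}\label{leading}
g^A1_{\bi^{\bxi}}=\bigl(\text{a reduced $\psi$-word for }w^{\GGG^A}+\text{shorter $\psi$-words}\bigr)1_{\bi^{\bxi}}.
\end{equation}

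\begin{definition}\label{Sdef}
The \emph{skew Specht module} $S^{\bxi}$ is the graded $R_\alpha$-module with one generator $z$, of degree $\deg\ttt^{\bxi}$, and the relations
\begin{enumerate}
\item[(i)] $1_{\bi^{\bxi}}z=z$;
\item[(ii)] $y_rz=0$ for all $r$;
\item[(iii)] $\psi_rz=0$ whenever $r$ and $r+1$ lie in the same row of $\ttt^{\bxi}$;
\item[(iv)] $g^Az=0$ for every Garnir node $A$.
\end{enumerate}
\end{definition}

Taking $\bmu=\varnothing$ gives the Specht module $S^{\blam}$ of \cite{KMR}. If $\ttt$ is standard, then so is every tableau whose inversions lie in $\Inv(\ttt)$. Applying Lemma \ref{degstep} along a reduced word for $w^\ttt$, we get
\begin{equation}\label{homog}
\deg(\psi^\ttt z)=\deg\ttt\qquad(\ttt\in\St(\bxi)).
\end{equation}

\subsection{A spanning set}
We shall apply the following both to $S^{\bxi}$ and to its deformation.

\begin{prop}\label{span}
Let $\Bbbk$ be a commutative $\ZZ[h]$-algebra. Let $M$ be a module over $\Bbbk\otimes_{\ZZ[h]}R_\alpha^h$ generated by a vector $z$ that satisfies \textup{(i)}, \textup{(iii)} and \textup{(iv)}, and has $y_rz\in\Bbbk z$ for all $r$. Then the vectors $\psi^\ttt z$ with $\ttt\in\St(\bxi)$ span $M$ over $\Bbbk$.
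\end{prop}
\begin{proof}
Let $M_n$ be the span of the vectors $\psi_{r_1}\cdots\psi_{r_j}z$ with $j\le n$, and let $M_{-1}=0$. By (\ref{R1}), (\ref{R2}) and induction, $M_n$ is stable under the idempotents and the $y_r$. Hence $M=\bigcup_nM_n$. By (\ref{R1}), (\ref{R3}), (\ref{R4}) and (P1), the class of $\psi_{r_1}\cdots\psi_{r_n}z$ modulo $M_{n-1}$ is zero if the word is not reduced, and otherwise depends only on the permutation. So it suffices to show that $\psi^\ttt z\in M_{n-1}$ for each non-standard $\ttt$ of length $n$.

If $\ttt$ is not row-strict, then two adjacent nodes $\ttt^{\bxi}(r),\ttt^{\bxi}(r+1)$ of some row form an inversion. By (P2), $w^\ttt$ has a reduced word ending in $s_r$, and (iii) applies.

If $\ttt$ is row-strict, then some Garnir node $A$ has a larger entry than the node directly beneath it. Every entry in the upper row of the belt then exceeds every entry in the lower row, so $\Inv(\GGG^A)\subseteq\Inv(\ttt)$. By (P2), $w^\ttt=uw^{\GGG^A}$ with lengths adding. By (\ref{leading}), $\psi^\ttt z\equiv\psi_ug^Az=0$ modulo $M_{n-1}$.
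\end{proof}

\section{Connecting skew Specht modules with seminormal forms}\label{semi}

\subsection{Young's calculation}
The calculation behind the classical seminormal form will be used twice, once for nodes and once for bricks. Let $K=\QQ(h)$, and let $\Xi$ be a totally ordered set with $d$ elements. Suppose we are given scalars $D_{AB}=-D_{BA}$ and $Q_{AB}=Q_{BA}$ in $K$ for distinct $A,B\in\Xi$. Put
\[
P_{AB}=\begin{cases}1&\text{if }A<B,\\ Q_{AB}-D_{AB}^2&\text{if }A>B,\end{cases}
\]
so that $P_{AB}P_{BA}=Q_{AB}-D_{AB}^2$ in both cases. Take the $K$-vector space with basis $v_\ttt$ indexed by the bijections $\ttt:\{1,\dots,d\}\to\Xi$, and define operators
\begin{equation}\label{young}
T_rv_\ttt=D_{AB}\,v_\ttt+P_{AB}\,v_{s_r\ttt},\qquad\text{where }A=\ttt(r),\ B=\ttt(r+1).
\end{equation}

\begin{lem}\label{younglem}
We have $T_rT_t=T_tT_r$ for $|r-t|>1$, and $T_r^2v_\ttt=Q_{AB}v_\ttt$. If $C=\ttt(r+2)$ and
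\begin{equation}\label{three}
D_{AC}(D_{AB}+D_{BC})=D_{AB}D_{BC},
\end{equation}
then $(T_{r+1}T_rT_{r+1}-T_rT_{r+1}T_r)v_\ttt=D_{AC}(Q_{BC}-Q_{AB})v_\ttt$.
\end{lem}
\begin{proof}
The first two statements are immediate. For the third, label the basis vectors by the order in which $A,B,C$ appear. Applied to $v_{ABC}$, the two triple products give the same coefficients of $v_{CBA}$, $v_{BCA}$ and $v_{CAB}$, namely $P_{AB}P_{AC}P_{BC}$, $P_{AB}P_{AC}D_{BC}$ and $D_{AB}P_{AC}P_{BC}$. The other coefficients are as follows.
\[
\begin{array}{c|c|c}
&T_{r+1}T_rT_{r+1}&T_rT_{r+1}T_r\\ \hline
v_{BAC}&P_{AB}D_{AC}D_{BC}&P_{AB}D_{AB}(D_{BC}-D_{AC})\\
v_{ACB}&P_{BC}D_{BC}(D_{AB}-D_{AC})&P_{BC}D_{AB}D_{AC}\\
v_{ABC}&D_{AC}(Q_{BC}-D_{BC}^2)+D_{AB}D_{BC}^2&D_{AC}(Q_{AB}-D_{AB}^2)+D_{AB}^2D_{BC}
\end{array}
\]
Let $E$ be the left side of (\ref{three}) minus the right side. The three differences are $P_{AB}E$, $-P_{BC}E$ and $D_{AC}(Q_{BC}-Q_{AB})+(D_{AB}-D_{BC})E$.
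\end{proof}

\subsection{The seminormal module}
Fix an integer $N>2|\blam|$, to be used for all skew diagrams inside $\blam$. For a node $A=(a,b,m)$ put $x_A=(b-a+mN)h$. Then $x_A=x_B$ only if $A$ and $B$ lie on the same diagonal of the same component. Take $\Xi=\bxi$ and
\[
Q_{AB}=Q_{\res A,\res B}(x_A,x_B),\qquad
D_{AB}=\begin{cases}(x_B-x_A)^{-1}&\text{if $\res A=\res B$ and $x_A\ne x_B$},\\0&\text{otherwise.}\end{cases}
\]
Let $\widetilde V$ be the space with basis $v_\ttt$ indexed by all tableaux. Define operators on it by
\[
1_{\bi}v_\ttt=\delta_{\bi,\bi(\ttt)}v_\ttt,\qquad y_rv_\ttt=x_{\ttt(r)}v_\ttt,\qquad \psi_r=T_r.
\]
Let $V=V^{\bxi}$ be the quotient of $\widetilde V$ by the span of the $v_\ttt$ with $\ttt$ non-standard. Thus $V$ has basis $\{v_\ttt\mid\ttt\in\St(\bxi)\}$, and $v_\ttt=0$ in $V$ for all other $\ttt$.

\begin{prop}\label{module}
These operators descend to $V$ and make it an $R^h_\alpha$-module.
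\end{prop}
\begin{proof}
Suppose that $\ttt$ is non-standard and $s_r\ttt$ is standard. Then $B=\ttt(r+1)$ is immediately to the left of, or immediately above, $A=\ttt(r)$. Thus $A>B$ and $D_{AB}=Q_{AB}=0$, so $P_{AB}=0$. Hence the operators descend.

We check the relations on $v_\ttt$ for $\ttt$ standard. If two nodes of $\bxi$ lie on one diagonal, then at least two further entries of $\ttt$ lie between their entries, namely those at the other corners of the square they span. So any three consecutive entries occupy nodes $A,B,C$ with distinct $x_A,x_B,x_C$. The relations involving idempotents, and (\ref{R2}), are now immediate from (\ref{young}). Condition (\ref{three}) holds as well: both sides vanish unless all three residues agree, and in that case it reduces to $(x_C-x_B)+(x_B-x_A)=x_C-x_A$. Lemma \ref{younglem} gives the remaining relations.
\end{proof}

Put $v=v^{\bxi}=v_{\ttt^{\bxi}}\in V$. For any tableau $\ttt$, expand $\psi^\ttt v$ using (\ref{young}). The term which takes the second summand at every step has coefficient $1$, because every step adds an inversion. The other terms correspond to proper subwords. Hence
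\begin{equation}\label{tri}
\psi^\ttt v\in v_\ttt+\sum_{w^\sss<w^\ttt}Kv_\sss .
\end{equation}

\subsection{The Garnir relations}
Fix a Garnir node $A$. The nodes of its belt lie on distinct diagonals. Write $X_1,\dots,X_e$ for the nodes of a brick $X$, from left to right. For distinct bricks $X$ and $Y$, put
\[
\widehat D_{XY}=\frac{eh}{x_{Y_1}-x_{X_1}}\in\QQ,\qquad
\widehat P_{XY}=\begin{cases}1&\text{if }X_1<Y_1,\\1-\widehat D_{XY}^2&\text{if }X_1>Y_1.\end{cases}
\]

\begin{lem}\label{brickform}
Let $\sss\in\Omega^A$ have $J_r$ in the brick $X$ and $J_{r+1}$ in the brick $Y$. Then in $V$ we have
\[
\tau_rv_\sss=\widehat D_{XY}\,v_\sss+\widehat P_{XY}\,v_{w_r\sss}.
\]
\end{lem}
\begin{proof}
The wiring diagram of $w_r$ is an $e\times e$ grid. Label the strands starting in $J_r$ by $1,\dots,e$, and those starting in $J_{r+1}$ by $1',\dots,e'$. Strand $p$ meets $1',\dots,e'$ in that order, and strand $q'$ meets $e,\dots,1$ in that order. Place the node $X_p$ on strand $p$ and the node $Y_q$ on strand $q'$, and expand $\psi_{w_r}v_\sss$ in $\widetilde V$ using (\ref{young}). At each crossing the two nodes either follow their strands, giving a factor $P$, or exchange strands, giving a factor $D$.

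An exchange requires equal residues, so it can occur only at the $e$ crossings $(p,p')$. The terms are therefore indexed by the set $U\subseteq\{1,\dots,e\}$ of those $p$ at which an exchange occurs. The tableau in the term $U$ is obtained from $\sss$ by swapping the entries of $X_p$ and $Y_p$ for all $p\notin U$. Unless $U$ is empty or full, this tableau is not in $\Omega^A$. It is then non-standard by Lemma \ref{bricklem}, and the term vanishes in $V$.

If $U$ is full, the tableau is $\sss$. Let $p>q$. The crossing $(p,q')$ precedes the exchanges on both of its strands, and contributes $P_{X_pY_q}$. The crossing $(q,p')$ follows the exchanges on both of its strands, and contributes $P_{Y_qX_p}$. The product of these two factors is $Q_{X_pY_q}$. So the coefficient of $v_\sss$ is
\[
c(X,Y)=\prod_pD_{X_pY_p}\prod_{p>q}Q_{X_pY_q}.
\]
Put $\Delta=x_{Y_1}-x_{X_1}$. Each $D_{X_pY_p}$ equals $\Delta^{-1}$. The second product has a factor $x_{Y_{p-1}}-x_{X_p}+h=\Delta$ for each $p=2,\dots,e$, and one further factor $x_{X_e}-x_{Y_1}+h=eh-\Delta$. (When $e=2$, both come from $Q_{X_2Y_1}$.) Thus
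\[
c(X,Y)=\Delta^{-e}\Delta^{e-1}(eh-\Delta)=\widehat D_{XY}-1.
\]

If $U$ is empty, the tableau is $w_r\sss$ and the coefficient is $\prod_{p,q}P_{X_pY_q}$. This is $1$ if $X_1<Y_1$. Otherwise it is
\[
\prod_p\bigl(-D_{X_pY_p}^2\bigr)\prod_{p\ne q}Q_{X_pY_q}=c(X,Y)\,c(Y,X)=1-\widehat D_{XY}^2.
\]
Adding $v_\sss$ to $\psi_{w_r}v_\sss$ gives the result.
\end{proof}

\begin{prop}\label{garnir}
For every Garnir node $A$, we have $g^Av=0$ in $V$.
\end{prop}
\begin{proof}
The formula in Lemma \ref{brickform} is (\ref{young}) for the ordered set of bricks, with $D=\widehat D$ and $Q=1$, and (\ref{three}) holds for $\widehat D$. By Lemma \ref{younglem}, the $\tau_r$ therefore define an action of $\Sym_k$ on the subspace of $V$ spanned by the $v_\sss$ with $\sss\in\Omega^A$.

Every standard $\sss$ occurring in $\psi^{\ttt^A}v$ has $\bi(\sss)=\bi^A$. By (\ref{tri}) it also has $w^\sss\le w^{\ttt^A}$, and so agrees with $\ttt^{\bxi}$ outside the belt. Thus $\sss\in\Omega^A$ by Lemma \ref{bricklem}. As $\ttt^A$ is the shortest element of $\Omega^A$, we get $\psi^{\ttt^A}v=v_{\ttt^A}$.

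For $r\ne f$, the intervals $J_r$ and $J_{r+1}$ occupy adjacent bricks $X,Y$ in one row of $\ttt^A$. Then $\widehat D_{XY}=1$ and $w_r\ttt^A$ is non-standard, so $\tau_r$ fixes $v_{\ttt^A}$. Thus $v_{\ttt^A}$ is fixed by $\Sym_f\times\Sym_{k-f}$, and the coset sum
\[
g^Av=\sum_{u\in\mathscr D^A}\tau_uv_{\ttt^A}
\]
is fixed by $\Sym_k$.

Suppose that $g^Av\ne0$, and let $\sss\in\Omega^A$ be a longest standard tableau occurring in it. Since $\sss$ is row-strict and $\sss\ne\GGG^A$, there is an $r$ such that $J_r$ occupies an upper brick $X$ and $J_{r+1}$ occupies a lower brick $Y$. The tableau $w_r\sss$ is longer than $\sss$, so it does not occur. Comparing the coefficients of $v_\sss$ in $\tau_rg^Av=g^Av$ gives $\widehat D_{XY}=1$. But $\widehat D_{XY}<0$, a contradiction.
\end{proof}

\begin{example}
Let $e=2$ and $\bxi=(3,2)/(1)$. Each row is a brick, and $g^A$ acts on $v$ as $1+\tau_1=2+\psi_2\psi_1\psi_3\psi_2$. Here $\Delta=-2h$, so $\widehat D_{XY}=-1$ and $\tau_1v=-v$.
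\end{example}

\subsection{A basis and a filtration}
Let $L^{\bxi}=R^h_\alpha v\subseteq V^{\bxi}$. The vector $v$ satisfies relations (i) and (iii) of Definition \ref{Sdef} by construction, and (iv) by Proposition \ref{garnir}. Moreover $y_rv\in h\ZZ v$. By Proposition \ref{span} and (\ref{tri}),
\begin{equation}\label{lattice}
\{\psi^\ttt v\mid\ttt\in\St(\bxi)\}\ \text{ is a $\ZZ[h]$-basis of $L^{\bxi}$ and a $K$-basis of $V^{\bxi}$}.
\end{equation}

\begin{thm}\label{basis}
The module $S^{\bxi}$ has homogeneous $\OO$-basis $\{\psi^\ttt z\mid\ttt\in\St(\bxi)\}$, with $\deg(\psi^\ttt z)=\deg\ttt$. There is an isomorphism $S^{\bxi}\cong\OO\otimes_{\ZZ[h]}L^{\bxi}$ sending $z$ to $1\otimes v$.
\end{thm}
\begin{proof}
The vector $1\otimes v$ satisfies (i)--(iv), so there is a homomorphism $z\mapsto1\otimes v$. By (\ref{lattice}), it carries the spanning set of Proposition \ref{span} to a basis. So that set is a basis and the map is bijective. The degrees are given by (\ref{homog}).
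\end{proof}

\begin{thm}\label{filtration}
Let $\bxi=\blam/\bmu$ have content $\alpha+\beta$, and put $a=\hgt(\alpha)$. List the multipartitions $\bnu$ with $\bmu\subseteq\bnu\subseteq\blam$ and $\cont(\bnu/\bmu)=\alpha$ as $\bnu_1,\dots,\bnu_n$, in such a way that $\bnu_i\triangleright\bnu_j$ implies $i<j$. Let $W_j\subseteq S^{\bxi}$ be the $\OO$-span of the $\psi^\ttt z$ with $\ttt\in\St(\bxi)$ and $\sh_a(\ttt)\in\{\bnu_1,\dots,\bnu_j\}$. Then
\[
0=W_0\subseteq W_1\subseteq\dots\subseteq W_n=\Res_{\alpha,\beta}S^{\blam/\bmu}
\]
is a filtration by graded $R_{\alpha,\beta}$-submodules, and there are degree-preserving isomorphisms
\[
W_j/W_{j-1}\cong S^{\bnu_j/\bmu}\boxtimes S^{\blam/\bnu_j}.
\]
\end{thm}
\begin{proof}
Let $V_j\subseteq V^{\bxi}$ be the span of the $v_\ttt$ with $\ttt$ standard and $\sh_a(\ttt)=\bnu_j$, so that $1_{\alpha,\beta}V^{\bxi}=V_1\oplus\dots\oplus V_n$. Cutting after the entry $a$ identifies these tableaux with pairs $(\ttt',\ttt'')\in\St(\bnu_j/\bmu)\times\St(\blam/\bnu_j)$. The coefficients in (\ref{young}) depend only on the two nodes involved. Hence $V_j$ is an $R^h_{\alpha,\beta}$-submodule, and $v_\ttt\mapsto v_{\ttt'}\otimes v_{\ttt''}$ identifies it with $V^{\bnu_j/\bmu}\otimes_KV^{\blam/\bnu_j}$.

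Define the $R^h_{\alpha,\beta}$-submodule
\[
L_j=L^{\bxi}\cap(V_1\oplus\dots\oplus V_j).
\]
By (\ref{tri}) and (P3), the vectors $\psi^\ttt v$ with $\sh_a(\ttt)\in\{\bnu_1,\dots,\bnu_j\}$ lie in $V_1\oplus\dots\oplus V_j$. By counting they form a $K$-basis of this space, so by (\ref{lattice}) they form a $\ZZ[h]$-basis of $L_j$. Thus Theorem \ref{basis} identifies $W_j$ with $\OO\otimes L_j$, and $W_j/W_{j-1}$ with $\OO\otimes(L_j/L_{j-1})$. In particular $W_j$ is a graded submodule, and it does not depend on the choice of reduced words.

Fix $j$ and write $\bnu=\bnu_j$. The projection $\pi:L_j\to V_j$ is a homomorphism with kernel $L_{j-1}$. Let $\ttt_0$ correspond to the pair $(\ttt^{\bnu/\bmu},\ttt^{\blam/\bnu})$. If $\ttt$ corresponds to $(\ttt',\ttt'')$, then $\Inv(\ttt)$ is the disjoint union of $\Inv(\ttt')$, $\Inv(\ttt'')$ and $\Inv(\ttt_0)$. So $w^\ttt=(w^{\ttt'}\times w^{\ttt''})w^{\ttt_0}$ with lengths adding, and we may choose the reduced word for $w^\ttt$ according to this factorization. Since $\ttt_0$ is the shortest of these tableaux, (\ref{tri}) gives $\pi(\psi^{\ttt_0}v)=v_{\ttt_0}=v^{\bnu/\bmu}\otimes v^{\blam/\bnu}$. Therefore
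\[
\pi(\psi^\ttt v)=\psi^{\ttt'}v^{\bnu/\bmu}\otimes\psi^{\ttt''}v^{\blam/\bnu}.
\]
By (\ref{lattice}), $\pi$ induces an isomorphism $L_j/L_{j-1}\cong L^{\bnu/\bmu}\otimes_{\ZZ[h]}L^{\blam/\bnu}$. Tensoring with $\OO$ gives the required isomorphism. It preserves degrees because $\deg\ttt=\deg\ttt'+\deg\ttt''$ by (\ref{degree}).
\end{proof}

\begin{remark}
Theorem \ref{basis} is \cite[Theorem 5.12]{Muth}. For $\bmu=\varnothing$, Theorem \ref{basis} is \cite[Corollary 6.24]{KMR} and Theorem \ref{filtration} is \cite[Theorem 5.13]{Muth}.
\end{remark}

\section{Cuspidal modules and skew hooks}\label{cusp}

\subsection{Cuspidal modules}
Now let $e>0$ and let $\OO$ be a field. The positive roots are the sums $\alpha_i+\alpha_{i+1}+\dots+\alpha_{i+n-1}$ with $i\in I$ and $n\ge1$. Such a root is \emph{real} if $e\nmid n$, and it is then proportional to no other positive root. Fix a \emph{convex preorder}. This is a total preorder $\preceq$ on the positive roots in which two roots are equivalent exactly when they are proportional, and in which $\beta\preceq\beta+\gamma\preceq\gamma$ whenever $\beta\preceq\gamma$ and $\beta+\gamma$ is a root. We do not require it to be balanced.

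Let $\alpha$ be a real positive root. An $R_\alpha$-module $M$ is \emph{cuspidal} if, whenever $\Res_{\beta,\gamma}M\ne0$ with $\beta,\gamma\ne0$, the element $\beta$ is a sum of positive roots $\prec\alpha$ and $\gamma$ is a sum of positive roots $\succ\alpha$. We use two published results.
\begin{enumerate}
\item[(C1)] Up to isomorphism and shift, there is a unique simple cuspidal $R_\alpha$-module $L_\alpha$ \cite[Main Theorem]{Kle}; see also \cite{McN,TW}. We take it to be self-dual, so that the graded dimension of each $1_{\bi}L_\alpha$ is symmetric about degree zero.
\item[(C2)] The nil-Hecke algebra $R_{a\alpha_i}$ is a matrix algebra of size $a!$ over its centre \cite[\S2.2]{KL}.
\end{enumerate}

\subsection{Identifying cuspidal modules}
Write $\alpha=\alpha_i+\dots+\alpha_{i+n-1}$, and put $\beta_j=\alpha_i+\dots+\alpha_{i+j-1}$ for $0\le j\le n$. Following \cite{ADMPSS}, form a skew hook $\zeta$ with nodes $A_1,\dots,A_n$ as follows. The node $A_1$ has residue $i$, and $A_{j+1}$ lies immediately to the right of $A_j$ if $\beta_j\prec\alpha$, and immediately above $A_j$ if $\beta_j\succ\alpha$. Realize $\zeta$ in any way as a skew diagram of level one, with a suitable charge. It has content $\alpha$.

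Call a node of a skew diagram \emph{removable} if it has no right or lower neighbour in the diagram. Choose a residue $i_1$ that occurs among the removable nodes of $\zeta$, and let $Z_1$ be the set of all removable nodes of that residue. Repeat with $\zeta\setminus Z_1$, and so on, obtaining sets $Z_1,\dots,Z_b$ which partition $\zeta$. Put $a_j=|Z_j|$. Let $\ttt_\alpha$ be the standard tableau that fills $Z_b,\dots,Z_1$ in turn, each from top to bottom. The use of such an extremal word follows \cite{Kle,Muth}.

\begin{thm}\label{cuspthm}
We have $L_\alpha\cong S^\zeta\langle-c\rangle$, where $c=\deg\ttt_\alpha-\sum_{j=1}^b\binom{a_j}2$.
\end{thm}
\begin{proof}
We first show that $S^\zeta$ is cuspidal. Suppose that $\Res_{\beta,\gamma}S^\zeta\ne0$ with $\beta,\gamma\ne0$. By Theorem \ref{basis}, the smallest entries of some standard tableau fill a set $X$ of content $\beta$. Let $\{A_{j+1},\dots,A_m\}$ be a maximal run of consecutive nodes in $X$. Its content is the root $\theta=\beta_m-\beta_j\ne\alpha$. If $m<n$, then $A_{m+1}\notin X$ cannot be above $A_m$, so $\beta_m\prec\alpha$. Thus $\beta_m\preceq\alpha$ in all cases. If $j=0$, then $\theta=\beta_m$. If $j>0$, then $A_j\notin X$ cannot be to the left of $A_{j+1}$, so $\beta_j\succ\alpha\succeq\beta_m$, and convexity applied to $\beta_m=\beta_j+\theta$ gives $\theta\preceq\beta_m$. In either case $\theta\prec\alpha$. The same argument with the inequalities reversed shows that every maximal run in $\zeta\setminus X$ has content $\succ\alpha$. So $S^\zeta$ is cuspidal. Since restriction is exact, (C1) shows that all its composition factors are shifts of $L_\alpha$.

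Let $\bi=\bi(\ttt_\alpha)$. In a standard tableau with residue sequence $\bi$, the largest $a_1$ entries occupy nodes of residue $i_1$. Adjacent nodes have different residues, so these nodes are removable, and they therefore make up $Z_1$. By induction, the standard tableaux with residue sequence $\bi$ are exactly those obtained from $\ttt_\alpha$ by permuting the entries within each $Z_j$. Hence $\dim1_{\bi}S^\zeta=a_1!\cdots a_b!$. By (C2), this number divides $\dim1_{\bi}L_\alpha$. So $S^\zeta$ has only one composition factor.

Finally, by Lemma \ref{degstep}, each inversion within a set $Z_j$ lowers the degree by $2$. The highest and lowest degrees in $1_{\bi}S^\zeta$ are therefore $\deg\ttt_\alpha$ and $\deg\ttt_\alpha-2\sum_j\binom{a_j}2$. Their average is $c$, so $S^\zeta\cong L_\alpha\langle c\rangle$.
\end{proof}

\begin{remark}
Theorem \ref{cuspthm} contains \cite[Corollary 8.6]{Muth}. By \cite[Theorem A]{ADMPSS}, a cuspidal skew hook of content $\alpha$ is unique up to residue-preserving translation. So for a balanced preorder, $\zeta$ is the skew hook constructed recursively in \cite[Proposition 8.5]{Muth}.
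\end{remark}

\begin{thebibliography}{99}

\bibitem{ADMPSS} D. Abbasian, L. Difulvio, R. Muth, G. Pasternak, I. Sholtes and F. Sinclair, Cuspidal ribbon tableaux in affine type A, \emph{Algebr. Comb.} \textbf{6} (2023), 285--319.

\bibitem{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter Groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{BK} J. Brundan and A. Kleshchev, Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras, \emph{Invent. Math.} \textbf{178} (2009), 451--484.

\bibitem{BKW} J. Brundan, A. Kleshchev and W. Wang, Graded Specht modules, \emph{J. Reine Angew. Math.} \textbf{655} (2011), 61--87.

\bibitem{EM} A. Evseev and A. Mathas, Content systems and deformations of cyclotomic KLR algebras of type $A$ and $C$, \texttt{arXiv:2209.00134}.

\bibitem{FS} M. Fayers and L. Speyer, Generalised column removal for graded homomorphisms between Specht modules, \texttt{arXiv:1404.4415}.

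\bibitem{HM} J. Hu and A. Mathas, Seminormal forms and cyclotomic quiver Hecke algebras of type $A$, \texttt{arXiv:1304.0906}.

\bibitem{JP} G. D. James and M. H. Peel, Specht series for skew representations of symmetric groups, \emph{J. Algebra} \textbf{56} (1979), 343--364.

\bibitem{KL} M. Khovanov and A. Lauda, A diagrammatic approach to categorification of quantum groups I, \emph{Represent. Theory} \textbf{13} (2009), 309--347.

\bibitem{Kle} A. Kleshchev, Cuspidal systems for affine Khovanov--Lauda--Rouquier algebras, \emph{Math. Z.} \textbf{276} (2014), 691--726.

\bibitem{KMR} A. Kleshchev, A. Mathas and A. Ram, Universal graded Specht modules for cyclotomic Hecke algebras, \emph{Proc. Lond. Math. Soc.} \textbf{105} (2012), 1245--1289.

\bibitem{Mat} A. Mathas, Restricting Specht modules of cyclotomic Hecke algebras, \texttt{arXiv:1610.09729}.

\bibitem{McN} P. McNamara, Representations of Khovanov--Lauda--Rouquier algebras III: symmetric affine type, \texttt{arXiv:1407.7304}.

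\bibitem{Muth} R. Muth, Graded skew Specht modules and cuspidal modules for Khovanov--Lauda--Rouquier algebras of affine type A, \texttt{arXiv:1412.7514}.

\bibitem{Rou} R. Rouquier, 2-Kac--Moody algebras, \texttt{arXiv:0812.5023}.

\bibitem{TW} P. Tingley and B. Webster, Mirkovi\'c--Vilonen polytopes and Khovanov--Lauda--Rouquier algebras, \texttt{arXiv:1210.6921}.

\end{thebibliography}
\end{document}
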